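\documentclass[11pt,reqno]{amsart}
\usepackage[left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}

\title[A short proof of global rigidity of ABC actions]{A Short Proof of Global Rigidity for Abelian-by-Cyclic group actions on $\T^2$}
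\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurtado and Xue proved that a $C^r$ action, $r>2$, of a hyperbolic semi-direct product $\Z\ltimes\Z^2$ on $\T^2$ whose cyclic generator is Anosov is topologically conjugate to an affine action, up to finite index. We give a short proof that is elementary once the Anosov element has been linearized. It applies to all $C^1$ actions.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $B\in\SL_2(\Z)$ determines an abelian-by-cyclic (ABC) group $\Gamma_B=\Z\ltimes_B\Z^2$. We also write $B$ for the generator of the factor $\Z$. An action $\Phi$ of $\Gamma_B$ thus consists of a map $\Phi(B)$ and an action of $\Z^2$, related by $\Phi(B)\Phi(v)\Phi(B)^{-1}=\Phi(Bv)$. This article concerns actions on $\T^2=\R^2/\Z^2$ for which $\Phi(B)$ is Anosov.

\subsection{The classification theorem}
As in \cite{HX}, an action of $\Gamma_B$ on $\T^2$ is called \emph{affine} if it has the form
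\begin{equation}\label{EqAffine}
\Phi(B)=A\in\SL_2(\Z),\qquad \Phi(e_i)(x)=x+\rho_i,\quad i=1,2,
\end{equation}
where $e_1,e_2$ is the standard basis of $\Z^2$ and $\rho_1,\rho_2\in\T^2$. We prove the following theorem, which for actions of class $C^r$ with $r>2$ is due to Hurtado and Xue \cite[Theorem 1.1]{HX}.

\begin{theorem}\label{ThmMain}
Let $\Phi:\Gamma_B\to\Diff^1(\T^2)$ be an action for which:
\begin{enumerate}
\item the matrix $B\in\SL_2(\Z)$ is hyperbolic;
\item $\Phi(B)$ is an Anosov diffeomorphism in the homotopy class of $A\in\SL_2(\Z)$.
\end{enumerate}
Then there are $h\in\Homeo(\T^2)$ and an integer $N\geq1$ such that $h\Phi(B)h^{-1}=A$ and $h\Phi(v)h^{-1}$ is a translation for every $v\in N\Z^2$. In other words, $h$ conjugates the action of the finite index subgroup $\Gamma'=\Z\ltimes_B N\Z^2\cong\Gamma_B$ to an action of the form \eqref{EqAffine}.
\end{theorem}

\begin{remark}
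The $C^1$ statement is obtained in \cite{HX} when $|\tr A|\geq|\tr B|$. In that range our proof uses no derivatives, and applies to any action by homeomorphisms in which $\Phi(B)$ is topologically conjugate to the hyperbolic automorphism $A$. When $|\tr A|<|\tr B|$, it lowers the regularity required in \cite{HX} from $r>2$ to $r=1$. The theorems of \cite{HX} on the smoothness of $h$ are not considered here.
\end{remark}

\subsection{Earlier work}
In \cite{WX}, Wilkinson and Xue obtained the conjugacy under a growth condition on the oscillation of the displacement of $\Phi(v)$. Hurtado and Xue removed this condition, and theirs is the only proof of the full theorem that we know. They first produce an invariant foliation from a Tits alternative, which they prove by ping-pong. They then study rotation sets and separate three cases. When $|\tr A|=|\tr B|$ they apply the ergodic theorem to measures with extremal rotation vectors. When $|\tr A|<|\tr B|$ they embed the $\Z^2$ action in a flow by Herman--Yoccoz theory, and conclude with an SRB measure and the Ledrappier--Young formula. Bowden, Hensel and Webb \cite{BHW} later extended the Tits alternative to surface homeomorphisms using the fine curve graph. Dong and Shi \cite{DS} classified the locally free $C^2$ actions of the related groups $\Z\ltimes_\lambda\R$ on $\T^2$.

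We keep the general plan of \cite{HX}: linearize $\Phi(B)$, find an invariant foliation, and compare the eigenvalues of $A$ and $B$. The rescaling of displacements under conjugation by $A$ is basic in both \cite{WX} and \cite{HX}. Two more specific points also come from \cite{HX}: the comparison of two extremal translation vectors at the end of Section \ref{SGeq}, and the use in Lemma \ref{LmDouble} of the convergence of $\Phi(B^{-n}v)$ to the identity. However, no result of \cite{HX} is assumed, and none of the tools listed in the previous paragraph is needed.

The final step adapts an idea from one-dimensional dynamics, namely that a $C^1$ action leaves no room for exponential growth of displacements near a fixed point. Cantwell and Conlon \cite{CC} and Guelman and Liousse \cite{GL} used it for Baumslag--Solitar groups, and Bonatti, Monteverde, Navas and Rivas \cite{BMNR} for ABC groups acting on the interval.

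The paper proceeds as follows. Section \ref{SOutline} outlines the argument and records the background. Section \ref{SRed} makes the reductions and finds the invariant foliation. Sections \ref{SGeq} and \ref{SLess} treat the two cases of Theorem \ref{ThmMain}.

\section{Proof outline and preliminaries}\label{SOutline}

\subsection{Outline of the proof}
Let $\lambda_A$ and $\lambda_B$ be the expanding eigenvalues of $A$ and $B$. We work in coordinates where $\Phi(B)=A$.

\textbf{Step 1}: We write each element of the $\Z^2$ action as a translation plus an error of mean zero. The goal is to show that the error vanishes.

\textbf{Step 2}: Commutativity forces the stable or the unstable component of the error to vanish. This replaces the Tits alternative.

\textbf{Step 3}: If $|\lambda_A|\geq|\lambda_B|$, a maximum principle shows that the other component vanishes too.

\textbf{Step 4}: If $|\lambda_A|<|\lambda_B|$, then up to finite index $\Phi(v)$ preserves every unstable leaf, and $\Phi(Bv)$ moves each point at least as far as $\Phi(v)^2$ does. Near a fixed point of $\Phi(v)$, this is compatible with a Lipschitz bound only if $\Phi(v)$ is the identity.

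\subsection{Preparations from hyperbolic dynamics}\label{SSPrep}
Besides the standard properties of unstable manifolds (see \cite{KH}), we need one theorem about Anosov diffeomorphisms.

\begin{theorem}[Franks \cite{F}, Manning \cite{M}]\label{ThmFranks}
Let $f$ be a $C^1$ Anosov diffeomorphism of $\T^2$, and let $A$ be its action on $H_1(\T^2,\Z)$. Then $A$ is hyperbolic, and $hfh^{-1}=A$ for some $h\in\Homeo(\T^2)$.
\end{theorem}

A hyperbolic matrix $A\in\SL_2(\Z)$ has irrational eigenvalues, and its eigenlines have irrational slope. We use two consequences.
\begin{enumerate}
\item[(a)] A line parallel to an eigenvector projects injectively to $\T^2$. For each $\varepsilon>0$, all sufficiently long segments in this direction are $\varepsilon$-dense in $\T^2$.
\item[(b)] A closed $A$-invariant subgroup of $\T^2$ is finite or equal to $\T^2$. Indeed, otherwise its identity component would be a circle, whose direction would be a rational eigenline.
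\end{enumerate}

\section{Basic reductions and the invariant foliation}\label{SRed}

This section carries out Steps 1 and 2. Apply Theorem \ref{ThmFranks} to $f=\Phi(B)$, and put $g_v=h\Phi(v)h^{-1}$ for $v\in\Z^2$. Then
\[
g_{v+w}=g_vg_w,\qquad Ag_vA^{-1}=g_{Bv}.
\]
Every finite index subgroup of $\Z^2$ contains some $N\Z^2$, so Theorem \ref{ThmMain} reduces to the following statement:
\begin{equation}\label{EqGoal}
\text{$g_v$ is a translation for all $v$ in a finite index subgroup of $\Z^2$.}\tag{$*$}
\end{equation}
In proving \eqref{EqGoal} we may replace $(f,A,B)$ by $(f^k,A^k,B^k)$ for any $k\neq0$. We may also replace $\Z^2$ by a $B$-invariant subgroup of finite index, with any basis; this does not change the eigenvalues of $B$. Taking $k=2$, we assume from now on that $\lambda_A,\lambda_B>1$, so that $\tr B\geq3$. We abbreviate $\lambda=\lambda_A$ and fix eigenvectors with $A\bu=\lambda\bu$ and $A\bs=\lambda^{-1}\bs$.

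\subsection{The displacement functions}

\begin{lemma}\label{LmHomotopy}
If $v\in(B-I)\Z^2$, then $g_v$ acts trivially on $H_1(\T^2,\Z)$.
\end{lemma}

\begin{proof}
For $w\in\Z^2$, let $P_w$ be the action of $g_w$ on homology and let $Q=P_w-\frac12(\tr P_w)I$. We claim that $AQA^{-1}=Q$, and may assume $Q\neq0$. Since $P_{Bw}=AP_wA^{-1}$ commutes with $P_w$, the traceless matrix $AQA^{-1}$ commutes with $Q$. The rational matrices commuting with the non-scalar matrix $Q$ form the space $\Q I+\Q Q$. Hence $AQA^{-1}=cQ$ with $c\in\Q$. The eigenvalues of $X\mapsto AXA^{-1}$ are $1$ and the irrational numbers $\lambda^{\pm2}$, so $c=1$, as claimed. Thus $P_{Bw}=P_w$, that is, $P_{(B-I)w}=I$.
\end{proof}

The subgroup $(B-I)\Z^2$ is $B$-invariant and has finite index, so we replace $\Z^2$ by it. Each $g_v$ now differs from the identity by a continuous function $\T^2\to\R^2$. Since $\Gamma_B$ is solvable, hence amenable, there is a probability measure $\mu$ on $\T^2$ invariant under $A$ and all $g_v$. Subtracting averages, we write
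\begin{equation}\label{EqDecomp}
g_v(x)=x+\rho(v)+u_v(x)\,\bu+s_v(x)\,\bs,\qquad \int u_v\,d\mu=\int s_v\,d\mu=0,
\end{equation}
with $\rho(v)\in\T^2$ and $u_v,s_v:\T^2\to\R$ continuous. This expression is unique because $\T^2$ is connected. By uniqueness and the invariance of $\mu$, the group relations become
\begin{align}
\rho(v+w)&=\rho(v)+\rho(w), & u_{v+w}&=u_v+u_w\circ g_v, & s_{v+w}&=s_v+s_w\circ g_v,\label{EqCocycle}\\
\rho(Bv)&=A\rho(v), & u_{Bv}\circ A&=\lambda u_v, & s_{Bv}\circ A&=\lambda^{-1}s_v.\label{EqScale}
\end{align}
Note that $u_v$ and $s_v$ vanish as soon as they are constant. We write $\|\cdot\|$ for the supremum norm.

\subsection{The invariant foliation}

\begin{proposition}\label{PropFoliation}
Either $u_v=0$ for all $v\in\Z^2$, or $s_w=0$ for all $w\in\Z^2$.
\end{proposition}

\begin{proof}
Suppose that $u_v\neq0$, and let $w\in\Z^2$. Expanding $s_{B^nv+w}$ in two ways by \eqref{EqCocycle} gives
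\[
s_w\circ g_{B^nv}-s_w=s_{B^nv}\circ g_w-s_{B^nv}.
\]
We evaluate at $A^nx$ and use \eqref{EqScale} to get
\begin{equation}\label{EqAlmost}
|s_w(A^ng_vx)-s_w(A^nx)|\leq2\lambda^{-n}\|s_v\|\qquad\text{for all }x\in\T^2.
\end{equation}
The line $\R\bs$ is dense in $\T^2$, so $u_v$ is non-constant on some segment $J=\{t\bs:|t|\leq T\}$. For $x=t\bs\in J$ we have
\[
A^ng_vx=A^n\rho(v)+\lambda^nu_v(x)\,\bu+\lambda^{-n}\big(t+s_v(x)\big)\,\bs .
\]
As $x$ runs over $J$, the first two terms sweep out a segment parallel to $\bu$ whose length tends to infinity with $n$. The last term tends to $0$ uniformly. By (a), for every $y\in\T^2$ there are points $x_n\in J$ with $A^ng_vx_n\to y$. On the other hand $A^nx_n\to0$, so \eqref{EqAlmost} gives $s_w(y)=s_w(0)$. Thus $s_w$ is constant, and hence zero.
\end{proof}

Replacing $(f,A,B)$ by $(f^{-1},A^{-1},B^{-1})$ exchanges the two alternatives. We may therefore assume for the rest of the paper that
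\begin{equation}\label{EqReduced}
g_v(x)=x+\rho(v)+u_v(x)\,\bu\qquad\text{for all }v\in\Z^2.
\end{equation}

\section{Case $\lambda_A\geq\lambda_B$}\label{SGeq}

Here we prove \eqref{EqGoal} when $\lambda_A\geq\lambda_B$. We first arrange that $B$ has positive entries. Take any $v_1\in\Z^2\setminus\{0\}$ and put $v_2=Bv_1-v_1$. The identity $B^2=(\tr B)B-I$ gives
\[
Bv_1=v_1+v_2,\qquad Bv_2=(\tr B-2)v_1+(\tr B-1)v_2.
\]
Since $B$ has no rational eigenline, $v_1$ and $v_2$ form a basis of a $B$-invariant subgroup of finite index. We pass to this subgroup and rename the basis $e_1,e_2$. Now $B$ has positive entries, so it has an eigenvector $\xi=(\xi_1,\xi_2)$ with $\xi_1,\xi_2>0$ and $B\xi=\lambda_B\xi$.

\begin{proposition}\label{PropGeq}
If $\lambda_A\geq\lambda_B$, then $u_{e_1}=u_{e_2}=0$. In particular, \eqref{EqGoal} holds.
\end{proposition}

Let $\N=\{0,1,2,\dots\}$, and define linear forms $M^+,M^-:\R^2\to\R$ by
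\[
M^\pm(e_i)=\max_{\T^2}\,(\pm u_{e_i}),\qquad i=1,2.
\]
These numbers are non-negative because $u_{e_i}$ has mean zero. By \eqref{EqCocycle},
\begin{equation}\label{EqUpper}
\pm u_v\leq M^\pm(v)\qquad\text{for all }v\in\N^2.
\end{equation}
The next lemma says that this bound is attained along an entire forward orbit.

\begin{lemma}[Maximum principle]\label{LmMax}
For each sign, $M^\pm\circ B=\lambda M^\pm$, and there is a point $x^\pm\in\T^2$ such that $\pm u_v(x^\pm)=M^\pm(v)$ for all $v\in\N^2$.
\end{lemma}

\begin{proof}
We treat $M=M^+$; for the other sign, replace $u_v$ by $-u_v$ throughout. By \eqref{EqScale} and \eqref{EqUpper}, we have $\lambda M(e_i)=\max u_{Be_i}\leq M(Be_i)$. So both terms on the left of
\[
\sum_{i=1}^2\xi_i\big(M(Be_i)-\lambda M(e_i)\big)=(\lambda_B-\lambda)M(\xi)
\]
are non-negative, while the right side is non-positive. Both terms therefore vanish, which proves $M\circ B=\lambda M$.

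It follows that $\max u_{B^ne_1}=\lambda^nM(e_1)=M(B^ne_1)$. Let $x_n$ be a point where this maximum is attained, and fix $v\in\N^2$. Both coordinates of $B^ne_1$ tend to infinity, so $w=B^ne_1-v$ lies in $\N^2$ for large $n$. Then
\[
u_v(x_n)+u_w(g_vx_n)=u_{B^ne_1}(x_n)=M(v)+M(w),
\]
and \eqref{EqUpper} forces $u_v(x_n)=M(v)$. Any accumulation point of $(x_n)$ can serve as $x^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGeq}]
Define homomorphisms $\rho^\pm:\Z^2\to\T^2$ by $\rho^\pm(v)=\rho(v)\pm M^\pm(v)\,\bu$. By \eqref{EqScale} and Lemma \ref{LmMax}, they satisfy $\rho^\pm(Bv)=A\rho^\pm(v)$. The closure $K^\pm$ of $\rho^\pm(\Z^2)$ is thus an $A$-invariant subgroup, and by (b) it is finite or equal to $\T^2$. It is also the closure of $\rho^\pm(\N^2)$, since a closed subsemigroup of a compact group is a group.

For $v\in\N^2$, Lemma \ref{LmMax} gives $g_vx^\pm=x^\pm+\rho^\pm(v)$ and
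\[
u_{e_i}(g_vx^\pm)=u_{v+e_i}(x^\pm)-u_v(x^\pm)=\pm M^\pm(e_i).
\]
Hence $u_{e_i}$ is constant on $x^\pm+K^\pm$. If $K^+$ or $K^-$ equals $\T^2$, we are done. Otherwise both are finite, and the element
\[
\rho^+(e_i)-\rho^-(e_i)=(\max u_{e_i}-\min u_{e_i})\,\bu
\]
has finite order in $\T^2$. By (a), this means that $\max u_{e_i}=\min u_{e_i}$, so again $u_{e_i}=0$.
\end{proof}

\section{Case $\lambda_A<\lambda_B$}\label{SLess}

It remains to prove \eqref{EqGoal} when $\lambda_A<\lambda_B$. Since $A+A^{-1}=(\tr A)I$ and $B+B^{-1}=(\tr B)I$, equation \eqref{EqScale} gives
\[
(\tr A)\rho(v)=\rho(Bv)+\rho(B^{-1}v)=(\tr B)\rho(v).
\]
So $\rho$ vanishes on the finite index subgroup $(\tr B-\tr A)\Z^2$. After passing to this subgroup,
\[
g_v(x)=x+u_v(x)\,\bu\qquad\text{for all }v\in\Z^2.
\]

\begin{proposition}\label{PropLess}
With this normalization, $g_v$ is the identity for every $v\in\Z^2$. In particular, \eqref{EqGoal} holds.
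\end{proposition}

By (a), each leaf $x+\R\bu\subset\T^2$ is a copy of $\R$, which we order in the direction of $\bu$. For $x$ and $y$ on the same leaf, $[x,y]$ denotes the segment joining them, whichever is larger. Every $g_w$ restricts on each leaf to a continuous injection at bounded distance from the identity, hence to an increasing homeomorphism. Fix $v\in\Z^2$ and write $g=g_v$.

\subsection{Doubling along the leaves}

\begin{lemma}\label{LmDouble}
For every $x\in\T^2$, the segment $[x,g_{Bv}x]$ contains $[x,g^2x]$.
\end{lemma}

\begin{proof}
There is nothing to prove if $gx=x$. Reversing the order of the leaf if necessary, we assume $gx>x$. For $w,w'\in\Z^2$, write $w\preceq w'$ if $g_wx\leq g_{w'}x$, and $w\prec w'$ if the inequality is strict. The maps $g_w$ commute and are increasing, so $\preceq$ is a total preorder on $\Z^2$ that is invariant under translations. Put $v_n=B^nv$ and $b=\tr B\geq3$. Then
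\[
0\prec v_0,\qquad v_{n+1}+v_{n-1}=bv_n .
\]
Observe that if $0\prec v_n\preceq v_{n-1}$, then $v_{n-2}=bv_{n-1}-v_n\succeq(b-1)v_{n-1}\succeq v_{n-1}$. So if $v_0\preceq v_{-1}$, induction gives $v_0\preceq v_{-n}$ for all $n\geq0$, that is,
\[
0<|u_v(x)|\leq|u_{B^{-n}v}(x)|\leq\lambda^{-n}\|u_v\|.
\]
This fails for large $n$. Hence $v_{-1}\prec v_0$, and $v_1=bv_0-v_{-1}\succeq(b-1)v_0\succeq2v_0$. This says that $g_{Bv}x\geq g^2x>x$.
\end{proof}

\begin{lemma}\label{LmFixed}
There is a point $p\in\T^2$ such that $g$ fixes $A^{-n}p$ for all $n\geq0$.
\end{lemma}

\begin{proof}
The function $u_v$ has mean zero, so it vanishes somewhere. Thus the compact set $F=\Fix(g)$ is non-empty. By Lemma \ref{LmDouble}, a fixed point of $g_{Bv}$ is fixed by $g^2$, and hence by the increasing map $g$. Therefore $AF=\Fix(g_{Bv})\subset F$. Any point $p$ of the nested intersection $\bigcap_{n\geq0}A^nF$ has the required property.
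\end{proof}

\subsection{The length estimate}
This is the only place, apart from Theorem \ref{ThmFranks}, where differentiability is used. If $I$ is a segment in a leaf $x+\R\bu$, then $h^{-1}(I)$ is a $C^1$ arc in an unstable manifold of $f$. We denote the length of \emph{this arc} by $|I|$. Then $|A^{-n}I|\to0$ as $n\to\infty$. If $L\geq1$ is a Lipschitz constant for $\Phi(v)$ and its inverse, then
\begin{equation}\label{EqLip}
L^{-1}|I|\leq|gI|\leq L|I|.
\end{equation}
Finally, let $D(y)$ be the norm of the derivative of $f$ in the unstable direction at $h^{-1}(y)$. The function $D$ is continuous and positive on $\T^2$, and by the mean value theorem
\begin{equation}\label{EqMean}
|AI|=D(y)\,|I|\qquad\text{for some }y\in I.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PropLess}]
Let $p$ be given by Lemma \ref{LmFixed}. Its leaf is dense, so it suffices to show that $g$ fixes every point of that leaf. Suppose that $x\in p+\R\bu$ and $gx\neq x$; in particular $x\neq p$. For $n\geq0$ put
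\[
x_n=A^{-n}x,\qquad I_n=[x_n,gx_n],\qquad J_n=[A^{-n}p,x_n],\qquad r_n=\frac{|I_n|}{|J_n|}.
\]
Then $r_0>0$ and $|J_n|\to0$. Since $g$ fixes $A^{-n}p$, we have $I_n\subset J_n\cup gJ_n$, and \eqref{EqLip} gives
\begin{equation}\label{EqBounded}
r_n\leq1+L\qquad\text{for all }n\geq0.
\end{equation}

On the other hand, $AJ_{n+1}=J_n$ and $AI_{n+1}=[x_n,g_{Bv}x_n]$. By Lemma \ref{LmDouble}, the latter segment contains $I_n$ and $gI_n$, which meet in a single point. Hence $|AI_{n+1}|\geq(1+L^{-1})|I_n|$. By \eqref{EqMean}, there are $y_n\in I_{n+1}$ and $z_n\in J_{n+1}$ such that
\[
r_{n+1}=\frac{D(z_n)}{D(y_n)}\cdot\frac{|AI_{n+1}|}{|AJ_{n+1}|}\geq\frac{D(z_n)}{D(y_n)}\,(1+L^{-1})\,r_n .
\]
The distance from $h^{-1}(y_n)$ to $h^{-1}(z_n)$ is at most $|I_{n+1}|+|J_{n+1}|\leq(2+L)|J_{n+1}|$, which tends to $0$. By uniform continuity, $D(z_n)/D(y_n)\to1$. So the numbers $r_n$ are positive and eventually grow geometrically, contradicting \eqref{EqBounded}.
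\end{proof}

Propositions \ref{PropGeq} and \ref{PropLess} establish \eqref{EqGoal} in all cases, and Theorem \ref{ThmMain} follows. \qed

\begin{thebibliography}{BMNR}

\bibitem[BMNR]{BMNR} C. Bonatti, I. Monteverde, A. Navas and C. Rivas, \emph{Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups}, Math. Z. \textbf{286} (2017), 919--949.

\bibitem[BHW]{BHW} J. Bowden, S. Hensel and R. Webb, \emph{Towards the boundary of the fine curve graph}, arXiv:2402.18948.

\bibitem[CC]{CC} J. Cantwell and L. Conlon, \emph{An interesting class of $C^1$ foliations}, Topology Appl. \textbf{126} (2002), 281--297.

\bibitem[DS]{DS} C. Dong and Y. Shi, \emph{Global rigidity of smooth $\Z\ltimes_\lambda\R$-actions on $\T^2$}, arXiv:2403.10060.

\bibitem[F]{F} J. Franks, \emph{Anosov diffeomorphisms}, in Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 61--93.

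\bibitem[GL]{GL} N. Guelman and I. Liousse, \emph{$C^1$-actions of Baumslag--Solitar groups on $S^1$}, Algebr. Geom. Topol. \textbf{11} (2011), 1701--1707.

\bibitem[HX]{HX} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\T^2$}, Geom. Topol. \textbf{25} (2021), 3133--3178; arXiv:1909.10112.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[M]{M} A. Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. \textbf{96} (1974), 422--429.

\bibitem[WX]{WX} A. Wilkinson and J. Xue, \emph{Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$}, arXiv:1902.01003.

\end{thebibliography}

\end{document}
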